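\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bq}{\mathbf{q}}

\title{Frequency-resolved Monte Carlo in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the Monte Carlo simulation of frequency-resolved photon
  detection needs no Hilbert space for the detectors. A heterodyne
  record of the bare source can be converted into filtered clicks with
  one two-level sensor per click. For a two-level system whose light is
  shared among any number of Lorentzian filters, of any frequencies and
  linewidths, we prove that the complete record of clicks can be sampled
  in a time polynomial in the number of filters, the duration and the
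  inverse error. The cascaded method is exponential in the number of
  filters. Our result holds for any pumping, including the Mollow
  triplet regime, and rules out a superpolynomial quantum advantage in
  this experiment, which had been proposed as a test of quantum
  supremacy.
\end{abstract}

\section{Introduction}

While the ENIAC was out of service in 1947, Fermi had a small trolley
built to trace the histories of neutrons over a scale
drawing.~\cite{metropolis} This instrument shows why Monte Carlo methods
work: the effort goes into the events that happen, and not into all
those that could. The quantum-jump approach~\cite{dalibard} brought the
same economy to quantum optics, where it generates the clicks of a
photo-detector one at a time.

This economy is lost when the photons are also resolved in frequency.
Their correlations follow from the sensor method,~\cite{delvalle} which
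couples two-level probes weakly to the source. L\'opez Carre\~no, del
Valle and Laussy~\cite{frmc} proved this method equivalent to the
cascaded formalism,~\cite{gardiner,carmichael} and obtained streams of
filtered clicks by applying quantum jumps to the latter. They found that
two-level sensors do not suffice for this purpose. Each detector must be
an oscillator with a converged cutoff~$n$, so $M$ detectors multiply the
dimension by~$(n+1)^M$, and their simulations stop at~$M=2$. Limiting
the total number of excitations to~$n$ leaves $\binom{M+n}{n}$ states,
where $n$ still has to grow with the accuracy. They conjectured that a
two-level system seen through many filters would defeat classical
simulation, and so offer a simpler test of quantum supremacy than boson
sampling.~\cite{aaronson}

To our knowledge, this question has remained open. Later refinements of
the filtering theory~\cite{holdaway,ngaha} address correlation
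functions. Jack, Collett and Walls~\cite{jack} had earlier replaced the
filter by a finite memory, within which one sums over the emission times
of the detected photons. Their trajectories follow all the output
channels, including the rejected light, whose photons crowd the memory
when the filters are narrow. In linear optics, Senellart, Wein and
Emeriau~\cite{senellart} recently gave an exact sampler for sequentially
emitted (matrix product) states, at a cost exponential in the number of
detected photons. Faster samplers exploit a small treewidth, for Fock or
Gaussian inputs,~\cite{oh} or losses, for independent single
photons.~\cite{oszmaniec,go} They do not cover the light of a driven
emitter, which is non-Gaussian and entangled in time.

Here we give a Monte Carlo method with a proven polynomial cost and a
proven error on the whole record of clicks. We derive it for a general
Markovian source and then apply it to the two-level system, under
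incoherent and coherent excitation. Several tools are borrowed.
Replacing heterodyne outcomes by photon numbers, one mode after another,
was introduced for Gaussian states by Quesada \emph{et
al.}~\cite{quesada,bulmer} and is related to the sampler of Bravyi,
Gosset and Liu.~\cite{bgl} We also use colour coding~\cite{alon} and a
truncation of Smolyak's type.~\cite{smolyak} Our contributions are the
conversion for a non-Gaussian source by means of sensors, a bound on the
fluctuations held in the filters that is uniform in their number and
widths, and an orthogonal form of colour coding that handles the
coherent part of the light.

\section{Theory}

The source has $d$ levels, starts in any state~$\rho(0)$ and obeys
($\hbar=1$)
\begin{equation}
  \label{eq:master}
  \partial_\tau\rho=i[\rho,H]+\frac12\sum_{q=0}^Q\mathcal{L}_{c_q}\rho\,,
  \qquad
  \mathcal{L}_c\rho=2c\rho c^\dagger-c^\dagger c\rho-\rho c^\dagger c\,.
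\end{equation}
The field~$b(\tau)$ radiated through~$c_0$ is sent to the filters, and
we call $\gamma=\|c_0\|^2$ its largest possible flux. The other channels
are not observed. The $M$ filters start empty and transmit the fields
\begin{equation}
  \label{eq:filter}
  a_j(\tau)=\int_0^\tau h_j(\tau-\tau')b(\tau')\,d\tau'+\text{vacuum}\,,
  \qquad
  h_j(\tau)=\sqrt{\eta_j}\,\frac{\Gamma_j}{2}\,e^{-(\Gamma_j/2+i\omega_j)\tau}\,,
\end{equation}
where $\eta_j$ is the peak transmission. We only require the bank to be
passive, that is,
$\sum_j\eta_j\Gamma_j^2/[\Gamma_j^2+4(\omega-\omega_j)^2]\le1$ for
all~$\omega$, and we set
\begin{equation}
  \nu=\sum_j\eta_j\le M\,.
\end{equation}
The \emph{record} is the list of the filter labels and times of all the
photons counted in these $M$ fields during~$[0,T]$. The rejected light
is not recorded.

The cascaded detectors of Ref.~\cite{frmc} are a special case. There,
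detector~$\xi_j$ receives a fraction~$\mu_j$ of the emission, with
$\sum_j\mu_j\le1$, and its clicks are the
jumps~$\sqrt{\chi_j\Gamma_j}\,\xi_j$, with $0\le\chi_j\le1$. Its
Langevin equation,~\cite{gardiner}
$\partial_\tau\xi_j=-(\Gamma_j/2+i\omega_j)\xi_j
-\sqrt{\mu_j(1-\chi_j)\Gamma_j}\,b+\text{vacuum}$,
gives Eq.~(\ref{eq:filter}) up to a sign, with
$\eta_j=4\mu_j\chi_j(1-\chi_j)\le\mu_j$. In that model, therefore,
$\nu\le1$ for any number of detectors.

Let $\Lambda$ be an upper bound on $\|H\|+\sum_q\|c_q\|^2$ and on every
$\Gamma_j+|\omega_j|$, in a convenient rotating frame. The size of the
problem is $S=2+d+Q+M+\Lambda T$. Let $t_0\le T$ be a time after which
Eq.~(\ref{eq:master}) has at least halved the trace norm of every
traceless Hermitian operator, or $t_0=T$ if there is no such time. Our
main result is the following. \emph{For any $0<\epsilon<1$, a classical
algorithm generates a record whose distribution is within total
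variation distance~$\epsilon$ of the exact one, with an expected number
of operations}
\begin{equation}
  \label{eq:main}
  (S/\epsilon)^{O(\kappa)}\,,\qquad
  \kappa=\min\Big\{(1+\gamma t_0)(1+\nu),\ 1+\frac{\gamma}{\Gamma_{\min}}\Big\}\,,
\end{equation}
\emph{where $\Gamma_{\min}=\min_j\Gamma_j$.} All the constants implied
by~$O$ are absolute. We count operations in exact real arithmetic, with
elementary functions, uniform random numbers and matrix diagonalization
available at their usual cost.

The proof has four steps. We pass to time bins, give an exact sampler
for the binned problem, bound the number of photons it must keep track
of, and finally deal with the coherent fraction of the light.

\subsection{Time bins}
\label{sec:bins}

With $\delta_0$ a small absolute constant, set
\begin{equation}
  \delta=\delta_0(\epsilon/S)^3\,,\quad \lambda=\ln(1/\delta)\,,\quad
  m=\lceil(S/\delta)^2\rceil\,,\quad \Delta=T/m\,.
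\end{equation}
Then $\Lambda\Delta\le\delta^2$, $m\Lambda^2\Delta^2\le\delta^2$ and
$\ln m=O(\lambda)$. In each bin $t=1,\dots,m$ we use the standard
repeated-interaction model,~\cite{attal} with Kraus operators
\begin{equation}
  \label{eq:kraus}
  K_{00}=e^{-iH\Delta}\Big(1-\Delta\sum_qc_q^\dagger c_q\Big)^{1/2},\quad
  K_{01}=\sqrt\Delta\,c_0\,,\quad
  K_{q0}=\sqrt\Delta\,c_q\,,\quad K_{q1}=0\quad(q\ge1)\,.
\end{equation}
The second index is the number of photons put in~$b_t$, the mode of the
observed field that is flat over the bin. A first index $q\ge1$ puts a
photon in the flat mode of channel~$q$. This defines an isometry~$Z$
per bin. After $m$ bins, and with $\rho(0)$ purified, it gives a
state~$\Psi$ of the source and fields.

The exact isometry~$Z_c$ for one bin has zero-photon
component~$e^{-i\tilde H\Delta}$ and one-photon components
$e^{-i\tilde H(\Delta-\tau)}c_qe^{-i\tilde H\tau}$, where
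$\tilde H=H-\frac i2\sum_qc_q^\dagger c_q$. Only these overlap with~$Z$,
so
\begin{equation}
  Z^\dagger Z_c=1+i\Delta(\tilde H^\dagger-\tilde H)
  +\Delta\sum_qc_q^\dagger c_q+O(\Lambda^2\Delta^2)=1+O(\Lambda^2\Delta^2)\,.
\end{equation}
The overlap of~$\Psi$ with the exact state~$\Psi_c$ is
$\tr[\rho(0)\mathcal M^m(1)]$, where
$\mathcal M(A)=Z^\dagger(A\otimes1)Z_c$ is a contraction. By
telescoping, it equals $1+O(m\Lambda^2\Delta^2)$, and hence
$\|\Psi-\Psi_c\|=O(\delta)$.

Let $V_c$ be the integral operator of Eq.~(\ref{eq:filter}), which is a
contraction by passivity. Let $V_{\rm cut}$ be the same operator with
each~$h_j$ set to zero beyond the delay~$2\lambda/\Gamma_j$. The removed
tail has $L^1$ norm~$\sqrt{\eta_j}\,\delta$, so
$\|V_c-V_{\rm cut}\|\le\sqrt\nu\,\delta$. With $P$ the projector on
functions that are constant in each bin, define
$V=PV_{\rm cut}P/(1+\sqrt\nu\,\delta)$. This is a contraction. Its
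entries~$V_{xt}$ are elementary integrals, where $x=(j,s)$ labels the
output mode~$a_x$ of filter~$j$ in bin~$s$. They satisfy
\begin{equation}
  \label{eq:rows}
  V_{xt}=0\ \text{ unless }\ 0\le s-t\le\Big\lceil\frac{2\lambda}{\Gamma_j\Delta}\Big\rceil\,,
  \qquad
  v_x\equiv\sum_t|V_{xt}|^2\le\Delta\int_0^\infty|h_j|^2\,d\tau=\frac{\eta_j\Gamma_j\Delta}{4}\,.
\end{equation}
The kernel $h_j(\tau-\tau')$ varies by at most
$\sqrt{\eta_j}\Lambda^2\Delta$ over a pair of distinct bins, and is
bounded by $\sqrt{\eta_j}\Lambda$ on the $m$ diagonal pairs. The squared
Hilbert--Schmidt norm of $V_c-PV_cP$ is thus at most
$\nu(m^2\Lambda^4\Delta^4+m\Lambda^2\Delta^2)\le2\nu\delta^2$.
Altogether, $\|V_c-V\|\le4\sqrt\nu\,\delta$.

The other inputs are in the vacuum, so the record does not depend on how
we represent the lost light. We send each photon through the isometry
with blocks $V$ and $Y=(1-V^\dagger V)^{1/2}$, and likewise for~$V_c$.
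For positive operators,
$\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$,~\cite{bhatia} so the two
isometries differ by $O(\nu^{1/4}\delta^{1/2})$. On $n$ photons they
differ by at most $n$ times as much. Each bin emits with a conditional
probability of at most~$\gamma\Delta$, so the root mean square photon
number of~$\Psi$ is at most $1+\gamma T\le S$. The exact and binned
output states therefore differ in norm by
\begin{equation}
  \label{eq:binerror}
  O(\delta+S^{5/4}\delta^{1/2})\le\epsilon/2\,,
\end{equation}
for small enough~$\delta_0$. This also bounds the total variation
distance between their records. In the binned state, the clicks of a
mode are independent and uniform within its bin. It remains to sample
the photon numbers~$n_x$ with an error of at most~$\epsilon/2$.

\subsection{One sensor per click}
\label{sec:sensors}

We call a click in mode~$x$ \emph{pending} during the interval of
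bins~$t$ allowed by Eq.~(\ref{eq:rows}). We show that \emph{the numbers
$n_x$ can be sampled exactly in $2^w\,\mathrm{poly}(d,Q,M,m)$
operations, where $w$ is the largest number of clicks pending at once in
the record produced.} Lost photons do not enter the exponent.

Write $\rho(0)=\sum_{q_0}\ket{\psi_{q_0}}\bra{\psi_{q_0}}$. The list
$\bq=(q_0,q_1,\dots,q_m,q_{m+1})$ collects this initial label, the
unobserved jumps and a final basis state of the source. The amplitudes
of~$\Psi$ are generated by
\begin{equation}
  \label{eq:F}
  F_\bq(y)\equiv\bra{\bq,0}e^{y\cdot b}\ket\Psi
  =\bra{q_{m+1}}\prod_{t}\big(K_{q_t0}+y_tK_{q_t1}\big)\ket{\psi_{q_0}}\,,
\end{equation}
with later bins to the left and no complex conjugation in the dot
product. Complete the isometry $(V;Y)$ to a unitary matrix~$U$. It maps
the modes~$b$ and some vacuum modes to the detected modes~$a$ and the
lost modes~$a'$, so that
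\begin{equation}
  \label{eq:bargmann}
  \bra{\bq,0}e^{z\cdot a+z'\cdot a'}\ket\Psi=F_\bq(y)\,,\qquad y=V^Tz+Y^Tz'\,.
\end{equation}
For any vectors $u_1,\dots,u_n$ and numbers $\alpha_1,\dots,\alpha_n$,
introduce $n$ two-level sensors~$\varsigma_i$. Then
\begin{multline}
  \label{eq:sensors}
  \bra{\bq,0}e^{z\cdot a+z'\cdot a'}\prod_{i=1}^n(u_i\cdot a+\alpha_i)\ket\Psi\\
  =\bra{q_{m+1}}\bra{1}^{\otimes n}
  \prod_t\Big[K_{q_t0}+\Big(y_t+\sum_i(V^Tu_i)_t\,\varsigma_i^\dagger\Big)K_{q_t1}\Big]
  \ket{\psi_{q_0}}\bigotimes_i\big(\ket0+\alpha_i\ket1\big)\,.
\end{multline}
Indeed, by Eq.~(\ref{eq:bargmann}), the left side is the coefficient of
$\theta_1\cdots\theta_n$ in
$\prod_i(1+\alpha_i\theta_i)F_\bq(y+\sum_i\theta_iV^Tu_i)$. The
$\varsigma_i^\dagger$ commute and square to zero, so substituting them
for the~$\theta_i$ extracts this coefficient. We evaluate the right side
in one sweep over~$t$. Sensor~$i$ is added just before the support
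of~$V^Tu_i$ begins, and is projected on~$\bra1$ as soon as it ends.

The algorithm is as follows.
\begin{enumerate}
\item Simulate heterodyne detection of the bare source. Draw $q_0$ with
  probability~$\|\psi_{q_0}\|^2$. In each bin, given the normalized
  state~$\psi$, draw $(q_t,y_t)$ with density
  $\pi^{-1}e^{-|y|^2}\|(K_{q0}+yK_{q1})\psi\|^2$ and update~$\psi$.
  Finally, measure the source to get~$q_{m+1}$.
\item Append to~$y$ independent standard complex Gaussian numbers for
  the vacuum modes, and multiply by the complex conjugate of~$U$ to
  get~$(z,z')$.
\item For each detected mode~$x$ in turn, discard~$z_x$. Draw $n_x$ from
  its distribution conditioned on $\bq$, $z'$, the photon numbers
  already drawn and the remaining components of~$z$.
\end{enumerate}
The draw in step~1 is elementary. Choose $(q,n)$ with probability
$\|K_{qn}\psi\|^2$, and $y$ with a uniform phase and with $|y|^2$ the
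sum of $n+1$ unit exponential variables. Then replace $y$ by~$\pm y$
with weights $\|(K_{q0}\pm yK_{q1})\psi\|^2$. The parallelogram identity
gives the required density.

After step~2, the density of $(\bq,z,z')$ is proportional to
$e^{-\|z\|^2-\|z'\|^2}|F_\bq(V^Tz+Y^Tz')|^2$. By
Eq.~(\ref{eq:bargmann}), this is the distribution for heterodyning all
the outputs. Now suppose that the current sample is distributed as if
the modes before~$x$ were counted and the others heterodyned. The joint
distribution of all the outcomes other than that of~$x$ does not depend
on the measurement made on~$x$. Step~3 therefore yields the distribution
in which $x$ is counted too. By induction, the final photon numbers are
exact.

The conditional probabilities come from Eq.~(\ref{eq:sensors}). Set $z$
to zero on the modes already counted. Give each of their clicks a
sensor, with $u_i$ the unit vector of its mode and $\alpha_i=0$. Keep
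$z_x$ as a formal variable. The sweep returns a polynomial
$\sum_{n\le m}g_nz_x^n$, and $n_x=n$ has a probability proportional
to~$n!|g_n|^2$. At most $w$ sensors are present at once, so each of the
$Mm$ sweeps handles at most $d\,2^w(m+1)$ amplitudes. This proves the
claim. Two-level sensors are thus sufficient for Monte Carlo simulation,
provided they are attached to the clicks instead of the filters.

\subsection{The number of photons in the filters}
\label{sec:number}

For a set~$X$ of detected modes, let $N_X=\sum_{x\in X}a_x^\dagger a_x$
and let $V_X$ consist of the corresponding rows of~$V$.

A first bound uses only the flux. Let $X$ contain the modes whose clicks
would be pending in a given bin. Their rows are supported in an
interval~$I$ of at most $4\lambda/(\Gamma_{\min}\Delta)+3$ bins, with
projector~$P_I$. Vacuum modes drop out of normally ordered averages, so
$2^{N_X}={:}e^{N_X}{:}$ acts on $n$ emitted photons as
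$(1+V_X^\dagger V_X)^{\otimes n}\le(1+P_I)^{\otimes n}$. Hence
\begin{equation}
  \langle2^{N_X}\rangle\le\big\langle2^{\sum_{t\in I}b_t^\dagger b_t}\big\rangle
  \le(1+\gamma\Delta)^{|I|}\le e^{1+4\gamma\lambda/\Gamma_{\min}}\,.
\end{equation}
By Markov's inequality and a union bound over the $m$ bins,
$w=O((1+\gamma/\Gamma_{\min})\lambda)$ except with
probability~$\delta$. We stop the sampler if this value is exceeded.
This proves Eq.~(\ref{eq:main}) with the second entry of~$\kappa$.

For narrow filters, we use the relaxation of the source. We claim that,
for every complex vector~$f$,
\begin{equation}
  \label{eq:subgauss}
  \|e^{f^*\cdot b}\Psi\|^2\le\exp\big(2\operatorname{Re}f^*\!\cdot\langle b\rangle+C\|f\|^2\big)\,,
  \qquad C=1+25\gamma t_0\,.
\end{equation}
Related concentration bounds are known for time averages of measurement
records.~\cite{benoist,girotti} We need one for arbitrary mode
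functions, and derive it directly.

Let $\mathcal E$ be the channel of Eq.~(\ref{eq:kraus}), and $\zeta_n\le1$
the norm of~$\mathcal E^n$ on traceless Hermitian operators, for the
trace norm. One step of~$\mathcal E$ agrees with Eq.~(\ref{eq:master})
up to $O(\Lambda^2\Delta^2)$. For $n_0=\lceil t_0/\Delta\rceil$ and
$t_0<T$, this gives $\zeta_{n_0}\le1/2+O(\delta^2)\le3/5$. By
submultiplicativity,
\begin{equation}
  \label{eq:zeta}
  \sum_{n=0}^{m-1}\zeta_n\le\tfrac52\,n_0\,,
\end{equation}
which also holds trivially when $t_0=T$. The left side of
Eq.~(\ref{eq:subgauss}) is $\tr[\mathcal E_m\cdots\mathcal E_1\rho(0)]$,
where
\begin{equation}
  \mathcal E_t\rho=\mathcal E\rho+f_t^*K_{01}\rho K_{00}^\dagger
  +f_tK_{00}\rho K_{01}^\dagger+|f_t|^2K_{01}\rho K_{01}^\dagger\,.
\end{equation}
This map is completely positive, since it is $\mathcal E$ with $K_{00}$
replaced by $K_{00}+f_t^*K_{01}$. We may assume that the trace does not
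vanish. Let $\tilde\rho_t$ be $\mathcal E_t\cdots\mathcal E_1\rho(0)$
normalized to unit trace, $\rho_t=\mathcal E^t\rho(0)$ and
$\phi_t=\sqrt{\gamma\Delta}\,|f_t|$. Normalizing a positive operator at
most doubles its distance to a density matrix, so
\begin{equation}
  \|\tilde\rho_t-\mathcal E\tilde\rho_{t-1}\|_1\le\min\{2,\ 4\phi_t+2\phi_t^2\}\le5\phi_t\,.
\end{equation}
These differences are traceless and Hermitian. Summing them gives
$\|\tilde\rho_{t-1}-\rho_{t-1}\|_1\le5\sum_{s<t}\zeta_{t-1-s}\phi_s$.
Since $\langle b_t\rangle=\tr(K_{01}\rho_{t-1}K_{00}^\dagger)$ and
$\ln r\le r-1$,
\begin{equation}
  \ln\tr(\mathcal E_t\tilde\rho_{t-1})\le2\operatorname{Re}f_t^*\langle b_t\rangle
  +\phi_t^2+10\sum_{s<t}\zeta_{t-1-s}\phi_s\phi_t\,.
\end{equation}
We sum over~$t$, using $2\phi_s\phi_t\le\phi_s^2+\phi_t^2$ and
Eq.~(\ref{eq:zeta}). The quadratic terms total at most
$\gamma\Delta(1+25n_0)\|f\|^2\le C\|f\|^2$, which proves
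Eq.~(\ref{eq:subgauss}).

Now remove the mean field $\beta=V\langle b\rangle$ from the detected
modes with a displacement operator, and call $\Phi=D(-\beta)\Psi$ the
state of the fluctuations. Equation~(\ref{eq:subgauss}) with
$f=V^\dagger g$ becomes
\begin{equation}
  \label{eq:fluct}
  \|e^{g^*\cdot a}\Phi\|^2\le\exp\big(C\|V^\dagger g\|^2\big)\,.
\end{equation}
Average this over independent complex Gaussian~$g_x$ of
variance~$1/(2C)$ for $x\in X$, with $g=0$ elsewhere. The left side
gives $\langle{:}e^{N_X/2C}{:}\rangle_\Phi$, so
\begin{equation}
  \Big\langle\Big(1+\frac1{2C}\Big)^{N_X}\Big\rangle_\Phi
  \le\det\Big(1-\frac12V_XV_X^\dagger\Big)^{-1}\le\exp\sum_{x\in X}v_x\,,
\end{equation}
where we used $\|V\|\le1$. For a single mode, we can instead average
over the phase of~$g_x$ at $|g_x|^2=2/(Cv_x)$. Keeping only the
two-photon term on the left of Eq.~(\ref{eq:fluct}) gives
$\langle a_x^{\dagger2}a_x^2\rangle_\Phi\le e^2C^2v_x^2$. As
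$\ln(1+\frac1{2C})\ge\frac1{3C}$, the photon numbers of~$\Phi$ obey
\begin{equation}
  \label{eq:tail}
  \Pr(N_X>k)\le\exp\Big(\sum_{x\in X}v_x-\frac{k}{3C}\Big)\,,
  \qquad \Pr(n_x\ge2)\le4C^2v_x^2\,.
\end{equation}
A filter remembers for a time proportional to~$1/\Gamma_j$, while $v_x$
is proportional to~$\eta_j\Gamma_j$. The linewidths thus cancel from the
sum over a memory time, and only $\nu$ remains.

\subsection{The coherent fraction}
\label{sec:coherent}

The detectors count the photons of $\Psi=D(\beta)\Phi$. These can be
many even though $\Phi$ has few, so we now attach the sensors to the
photons of~$\Phi$. We do not know in which modes they are, and summing
over the possibilities would not be polynomial. We avoid this sum by
colouring the modes at random, with one sensor per colour.

Assign each filter to the lowest class $i=0,1,\dots$ for which
$\Gamma_j\le2^i/T$. There are $J\le2+\log_2S$ classes. For class~$i$,
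cut time into blocks of $\lceil4\lambda m/2^i\rceil$ bins. A \emph{cell}
is the set of modes of one class in one block, and we call it
\emph{open} during that block and the preceding one. By
Eq.~(\ref{eq:rows}), its rows vanish when it is not open (class~0 has a
single block). In any bin, at most $2J$ cells are open, and their~$v_x$
sum to at most $2\nu(\lambda+1)$. Set
\begin{equation}
  \label{eq:kL}
  k=\big\lceil3C[2\nu(\lambda+1)+\ln(m/\delta^2)]\big\rceil\,,\qquad
  L=\big\lceil2\log_2(m\,e^k\,7^{2J}/\delta^2)\big\rceil\,.
\end{equation}
Call a configuration of photon numbers \emph{good} if no mode holds more
than one photon and the open cells never hold more than $k$ photons in
total. We have $\sum_xv_x^2\le M\delta^2$ and $C\le25S$. By
Eq.~(\ref{eq:tail}), the configurations of~$\Phi$ that are not good
therefore have a total probability~$O(S^3\delta^2)$.

For each cell~$X$ and each $N\ge1$, draw independent colourings
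$r=1,2,\dots$, each of which gives every mode of~$X$ one of $N$ colours,
independently and uniformly. For a configuration with $N$ photons
in~$X$, let $I_{Xr}$ be~1 if the $r$th colouring with $N$ colours has
exactly one photon in each colour, and~0 otherwise. For $N=0$, let
$I_{Xr}=1$. On a fixed good configuration, the $I_{Xr}$ are independent,
with mean $p_N=N!/N^N\ge e^{-N}$ and $p_0=1$. For $l\ge0$, define
\begin{equation}
  \label{eq:AB}
  A_{Xl}=\frac{\sum_{r\le2^l}I_{Xr}}{1+(2^l-1)p_N}\,,\qquad
  B_{Xl}=A_{Xl}-A_{X,l-1}\,,\qquad A_{X,-1}=0\,.
\end{equation}
With $\E$ the average over colourings, the denominator is chosen so that
$\E[(1-A_{Xl})I_{Xr}]=0$ for $r\le2^l$. Thus $A_{Xl}$ is the orthogonal
projection of the constant~1 on the span of the first $2^l$ indicators,
and
\begin{equation}
  \E(1-A_{Xl})^2=1-\E A_{Xl}=\frac{1-p_N}{1+(2^l-1)p_N}\le e^N2^{-l}\,.
\end{equation}
The spans are nested, so the $B_{Xl}$ are mutually orthogonal and sum
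to~1 in mean square. In particular,
\begin{equation}
  \label{eq:weights}
  \sum_l\E B_{Xl}^2=1\,,\qquad \E B_{Xl}^2\le2e^N2^{-l}\,.
\end{equation}

Call a choice of levels~$(l_X)$ \emph{admissible} if, in every bin, the
levels of the open cells sum to at most~$L$. Define an operator~$W$,
diagonal in the photon numbers, by
\begin{equation}
  \label{eq:W}
  W=\sum_{(l_X)\ \rm admissible}\ \prod_XB_{Xl_X}
\end{equation}
when the open cells never hold more than $k$ photons, and by $W=0$
otherwise. It vanishes on every configuration that is not good, since
two photons in one mode share a colour. Only the colourings with
$N\le k$ and $r\le2^L$ are needed to construct it.

On a good configuration, the products in Eq.~(\ref{eq:W}) are
orthogonal, because different cells are independent. Their unrestricted
sum is~1. Hence $\E(1-W)^2$ is exactly the probability that independent
levels, drawn with the weights~(\ref{eq:weights}), are not admissible.
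In a given bin, Markov's inequality bounds the probability of a
violation by
\begin{equation}
  2^{-L/2}\prod_{X\ \rm open}\ \sum_{l\ge0}2e^{N_X}2^{-l/2}
  \le2^{-L/2}\,e^k\,7^{2J}\le\delta^2/m\,.
\end{equation}
Summing over the bins, and then over the configurations of~$\Phi$, we
get
\begin{equation}
  \label{eq:Werror}
  \E\|(1-W)\Phi\|^2=O(S^3\delta^2)\,.
\end{equation}

We next compute the amplitudes that step~3 requires for the state
$\Psi'=D(\beta)W\Phi$. They have the form
$\bra{\bq}\bra{0}e^{z'\cdot a'}\bigotimes_x\bra{o_x}\,W\ket\Phi$, where
$\bra{o_x}$ is $\bra{n_x}D(\beta_x)$ for a counted mode and
$\bra0e^{z_xa_x}D(\beta_x)$ for a heterodyned one. By
Eqs.~(\ref{eq:AB}) and~(\ref{eq:W}), $W$ is a sum over labels
$(N_X,l_X,r_X)$, with $r_X\le2^{l_X}$, of products over the cells. Each
factor is a known number times the projector on one photon in each of
the $N_X$ colours, or on the vacuum of the cell if $N_X=0$. An empty
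cell contributes $\prod_{x\in X}\langle o_x|0\rangle$. On the modes of a
colour that holds exactly one photon, the product of the~$\bra{o_x}$
acts as $\bra0u\cdot a$, with
\begin{equation}
  u_x=\langle o_x|1\rangle\prod_{x'\ne x}\langle o_{x'}|0\rangle\,,
\end{equation}
where $x$ and~$x'$ run over that colour and $u$ vanishes elsewhere. Each
term is therefore a product of known cell factors and of
\begin{equation}
  \bra{\bq,0}e^{z'\cdot a'}\prod_i(u_i\cdot a)\ket\Phi
  =e^{-\|\beta\|^2/2}\bra{\bq,0}e^{\beta^*\cdot a+z'\cdot a'}
  \prod_i(u_i\cdot a-u_i\cdot\beta)\ket\Psi\,,
\end{equation}
where $i$ runs over the colours of all the cells. This is
Eq.~(\ref{eq:sensors}), with one sensor per colour.

The sum over the labels is done within the same sweep. We introduce the
labels and sensors of a cell when it opens, and sum over the labels and
project the sensors when it closes. The two constraints,
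$\sum N_X\le k$ and $\sum l_X\le L$, involve only the open cells and are
imposed bin by bin. In any bin there are at most $2^{k+2J}$ choices of
the~$N_X$, $2^{L+2J}$ of the~$l_X$ and $2^L$ of the~$r_X$, with at most
$k$ sensors. The number of amplitudes in the sweep is thus at most
\begin{equation}
  \label{eq:dimension}
  d\,2^{2k+2L+4J}=(S/\epsilon)^{O(C(1+\nu))}\,,
\end{equation}
and the cost of each bin is polynomial in this number and in~$Mm$.

Conditioned on all the other outcomes, mode~$x$ of~$\Psi'$ is in the
state $D(\beta_x)(g_0\ket0+g_1\ket1)$. Two sweeps, with $\bra{o_x}$
replaced by $\bra0$ and by~$\bra1$, give $g_0$ and~$g_1$. We then draw
$n_x$ by accumulating its probabilities from $n_x=0$ upward. This takes
$O(1+|\beta_x|^2)=O(S)$ terms on average. If $g_0=g_1=0$, we stop with
an arbitrary output.

The complete algorithm draws the colourings, runs steps~1 and~2
for~$\Psi$, and runs step~3 for~$\Psi'$. For fixed colourings, step~3 is
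a stochastic map that sends the heterodyne distribution of the
normalized~$\Psi'$ to its counting distribution. The trace distance
between this state and~$\Psi$ is the sine of their angle, which is at
most $\|(1-W)\Phi\|$. We incur this error once at the input of the map
and once at its output. (If $\Psi'=0$, the bound is trivial.) By
Eq.~(\ref{eq:Werror}), the error averaged over the colourings is
$O(S^{3/2}\delta)\le\epsilon/2$. With Eqs.~(\ref{eq:binerror})
and~(\ref{eq:dimension}), this gives the first entry of~$\kappa$ and
completes the proof of Eq.~(\ref{eq:main}).

\section{Emission of a filtered two-level system}

Consider a two-level system with $c_0=\sqrt{\gamma_\sigma}\,\sigma$,
pumping $c_1=\sqrt{P_\sigma}\,\sigma^\dagger$ and Hamiltonian
$H=\omega_\sigma\sigma^\dagger\sigma+\Omega(\sigma+\sigma^\dagger)$ in
the frame of the laser. The trace norm of a traceless Hermitian operator
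is the length of its Bloch vector. The Hamiltonian only rotates this
vector. The dissipation damps its three components at the rates
$\Gamma_\sigma/2$, $\Gamma_\sigma/2$ and~$\Gamma_\sigma$, where
$\Gamma_\sigma=\gamma_\sigma+P_\sigma$. We can therefore take
$t_0\le2\ln2/\Gamma_\sigma$, which gives
\begin{equation}
  \label{eq:tls}
  \gamma t_0\le2\ln2
\end{equation}
for every drive, detuning and pumping rate. Pure dephasing only adds to
the damping. With the detectors of Ref.~\cite{frmc}, for which
$\nu\le1$, the exponent in Eq.~(\ref{eq:main}) is then an absolute
constant. \emph{The record can be sampled in a time polynomial in $M$,
$\Lambda T$ and~$1/\epsilon$, whatever the frequencies and linewidths of
the filters.}

\subsection{Incoherent excitation}

For $\Omega=0$ and a diagonal initial state, $\beta=0$ and $\Phi=\Psi$.
Pending clicks lie in open cells, so $w\le k$ except with
probability~$\delta^2$. The sampler of Section~\ref{sec:sensors},
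stopped if $w$ exceeds~$k$, is then polynomial without any colouring.

Its typical load is much smaller than~$k$. In the steady state, the
spectrum is a Lorentzian of width~$\Gamma_\sigma$, and filter~$j$ clicks
at the rate
\begin{equation}
  \frac{\gamma_\sigma P_\sigma}{\Gamma_\sigma}\,
  \frac{\eta_j\Gamma_j(\Gamma_j+\Gamma_\sigma)}
       {(\Gamma_j+\Gamma_\sigma)^2+4(\omega_j-\omega_\sigma)^2}
  \le\frac{\eta_j\Gamma_j}{4}\,.
\end{equation}
Each of its clicks is pending for a time~$2\lambda/\Gamma_j$, so the
mean number of pending clicks is at most~$\nu\lambda/2$. If the filter
responses are cut at $10^{-6}$ of their initial amplitude and $\nu\le1$,
fewer than seven sensors are present on average, for any number of
filters. The running time is set by the largest fluctuation of this
number, which Eq.~(\ref{eq:tail}) controls.

\subsection{Coherent excitation}

Under coherent driving, a filter on the Rayleigh peak clicks at a
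steady-state rate of at least
$\eta_j\gamma_\sigma|\langle\sigma\rangle|^2$, however narrow it is. Its
number of pending clicks then diverges as~$1/\Gamma_j$. This is the case
that requires Section~\ref{sec:coherent}. The Rayleigh photons are
carried by the displacement, and sensors are spent only on the
fluctuations.

Equation~(\ref{eq:tls}) holds from the Heitler regime to the Mollow
triplet.~\cite{mollow} The filters may cover the three peaks and all the
leapfrog windows at once, and may overlap. Since the error is bounded on
the joint distribution of the whole record, any test applied to the
clicks passes with the same probability, to within~$\epsilon$, for the
simulation and for the experiment. This includes tests based on
correlations of any order. The measurement proposed in Ref.~\cite{frmc},
with its model of detection, thus offers no superpolynomial advantage at
any inverse-polynomial accuracy.

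\section{Conclusions and perspectives}

We have shown that frequency-resolved Monte Carlo simulation can be done
with sensors attached to photons, instead of oscillators attached to
filters. For a two-level system whose light is shared among the filters,
this reduces the cost from exponential to polynomial in their number,
with a proven error and no cutoff to be tested for convergence. The same
holds for any finite-dimensional Markovian source with bounded
$\gamma t_0$ and~$\nu$. It also holds for any such source and any
passive bank when $\gamma/\Gamma_{\min}$ is bounded, with no condition
on relaxation.

These results are analytical, and we report no numerical
implementation. We have not optimized the constants, and the degree of
the polynomial that we prove is large. The sampler of
Section~\ref{sec:sensors}, whose cost follows the clicks that actually
occur, is the natural one to implement. We make no claim about computing
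an individual correlator of very high order to a given relative
precision, which is a different task from generating the clicks.

Equation~(\ref{eq:main}) also shows where an advantage could still lie
for a two-level system behind Lorentzian filters. Both $\nu$ and
$\gamma/\Gamma_{\min}$ must grow without bound. This requires a
spectrometer that routes the light efficiently into many windows much
narrower than the radiative linewidth, instead of dividing it among them
beforehand. Whether that experiment is hard to simulate remains open.

\begin{thebibliography}{99}
\bibitem{metropolis} N. Metropolis, The beginning of the Monte Carlo
  method. \emph{Los Alamos Science} \textbf{15}, 125 (1987).
\bibitem{dalibard} J. Dalibard, Y. Castin and K. M{\o}lmer,
  Wave-function approach to dissipative processes in quantum optics.
  \emph{Phys. Rev. Lett.} \textbf{68}, 580 (1992).
\bibitem{delvalle} E. del Valle, A. Gonz\'alez-Tudela, F. P. Laussy,
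  C. Tejedor and M. J. Hartmann, Theory of frequency-filtered and
  time-resolved $N$-photon correlations. \emph{Phys. Rev. Lett.}
  \textbf{109}, 183601 (2012).
\bibitem{frmc} J. C. L\'opez Carre\~no, E. del Valle and F. P. Laussy,
  Frequency-resolved Monte Carlo. \emph{Sci. Rep.} \textbf{8}, 6975
  (2018); arXiv:1705.10978.
\bibitem{gardiner} C. W. Gardiner, Driving a quantum system with the
  output field from another driven quantum system. \emph{Phys. Rev.
  Lett.} \textbf{70}, 2269 (1993).
\bibitem{carmichael} H. J. Carmichael, Quantum trajectory theory for
  cascaded open systems. \emph{Phys. Rev. Lett.} \textbf{70}, 2273
  (1993).
\bibitem{aaronson} S. Aaronson and A. Arkhipov, The computational
  complexity of linear optics. \emph{Theory Comput.} \textbf{9}, 143
  (2013).
\bibitem{holdaway} D. I. H. Holdaway, V. Notararigo and A. Olaya-Castro,
  Perturbation approach for computing frequency- and time-resolved
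  photon correlation functions. arXiv:1801.08065 (2018).
\bibitem{ngaha} J. Ngaha, S. Parkins and H. J. Carmichael, Multi-mode
  array filtering of resonance fluorescence. arXiv:2405.03900 (2024).
\bibitem{jack} M. W. Jack, M. J. Collett and D. F. Walls, Non-Markovian
  quantum trajectories for spectral detection. \emph{Phys. Rev. A}
  \textbf{59}, 2306 (1999).
\bibitem{senellart} J. Senellart, S. Wein and P.-E. Emeriau, Exact
  sampling beyond Fock inputs and linear optics: photon-number
  superpositions, photonic matrix-product states, adaptive and
  non-linear circuits. arXiv:2611.11044 (2026).
\bibitem{oh} C. Oh, Y. Lim, B. Fefferman and L. Jiang, Classical
  simulation of boson sampling based on graph structure. \emph{Phys.
  Rev. Lett.} \textbf{128}, 190501 (2022).
\bibitem{oszmaniec} M. Oszmaniec and D. J. Brod, Classical simulation of
  photonic linear optics with lost particles. \emph{New J. Phys.}
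  \textbf{20}, 092002 (2018).
\bibitem{go} B. Go and H. Jeong, Polynomial-time classical simulation of
  BosonSampling under any constant-fraction photon loss.
  arXiv:2610.27065 (2026).
\bibitem{quesada} N. Quesada \emph{et al.}, Quadratic speed-up for
  simulating Gaussian boson sampling. \emph{PRX Quantum} \textbf{3},
  010306 (2022).
\bibitem{bulmer} J. F. F. Bulmer \emph{et al.}, The boundary for quantum
  advantage in Gaussian boson sampling. \emph{Sci. Adv.} \textbf{8},
  eabl9236 (2022).
\bibitem{bgl} S. Bravyi, D. Gosset and Y. Liu, How to simulate quantum
  measurement without computing marginals. \emph{Phys. Rev. Lett.}
  \textbf{128}, 220503 (2022).
\bibitem{alon} N. Alon, R. Yuster and U. Zwick, Color-coding. \emph{J.
  ACM} \textbf{42}, 844 (1995).
\bibitem{smolyak} S. A. Smolyak, Quadrature and interpolation formulas
  for tensor products of certain classes of functions. \emph{Dokl. Akad.
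  Nauk SSSR} \textbf{148}, 1042 (1963).
\bibitem{attal} S. Attal and Y. Pautrat, From repeated to continuous
  quantum interactions. \emph{Ann. Henri Poincar\'e} \textbf{7}, 59
  (2006).
\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997),
  Theorem X.1.1.
\bibitem{benoist} T. Benoist, L. H\"anggli and C. Rouz\'e, Deviation
  bounds and concentration inequalities for quantum noises.
  arXiv:2109.13152 (2021).
\bibitem{girotti} F. Girotti, J. P. Garrahan and M. Gu\c{t}\u{a},
  Concentration inequalities for output statistics of quantum Markov
  processes. arXiv:2206.14223 (2022).
\bibitem{mollow} B. R. Mollow, Power spectrum of light scattered by
  two-level systems. \emph{Phys. Rev.} \textbf{188}, 1969 (1969).
\end{thebibliography}

\end{document}
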